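# The number of modes of projected normal and projected Student distributions on the hypersphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many modes a projected normal distribution can have. In every dimension, and for every mean vector and covariance matrix, the density has at most two modes. The only exception is a rotationally degenerate case in which the modes fill one connected ring. An explicit function of one real variable locates the modes and, apart from a boundary case, decides between one mode and two. The same results hold for the projected Student distribution with at least one degree of freedom. This range is sharp, since three modes occur for any smaller number of degrees of freedom. As special cases we prove the conjectured unimodality criterion for the elliptically symmetric angular Gaussian distribution and find the corresponding criterion for its Cauchy analogue.

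## 1 Introduction

Observations that are unit vectors arise in geology, oceanography, robotics and machine learning. A simple way to model them is to divide a multivariate normal vector by its length. The result is the projected normal, or angular Gaussian, distribution. It is easy to simulate, and treating the unobserved length as a latent variable makes it easy to fit; see Presnell et al. (1998), Mardia and Jupp (2000), Wang and Gelfand (2013) and Hernandez-Stumpfhauser et al. (2017).

The shape of this density is less well understood. It is unimodal when the covariance matrix is isotropic and the mean is nonzero. With a general covariance matrix it can be asymmetric or bimodal (Wang and Gelfand, 2013). To our knowledge, however, it has not been proved that two is the largest possible number of modes, even on the circle, and no general test for unimodality is available. This matters whenever a fitted component is read as a single cluster or summarized by a single direction.

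Existing results concern subfamilies in which the mean is an eigenvector of the covariance matrix. For the elliptically symmetric angular Gaussian (ESAG) distribution, Paine et al. (2018) found an eigenvalue threshold beyond which unimodality fails, and conjectured that the density is unimodal otherwise. Tsagris and Alzeley (2025) introduced analogous projected Cauchy models. They showed that their circular model has at most two modes, and Alzeley and Tsagris (2026) studied when it has one. For the spherical model, Tsagris and Alzeley noted that no expression for the unimodal region was known.

The closest result without such constraints comes from optimization. Martínez (1994) proved that a quadratic function on a sphere has at most one local minimizer that is not global, and Hsia et al. (2014) extended this to quadratics with a power penalty. These theorems do not cover projected normal densities. Nor is the conclusion automatic for nonlinear variants, some of which have several such minimizers (Song et al., 2021).

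In this paper we settle the question for unrestricted parameters in every dimension. Section 2 shows that a projected normal density has at most two modes, locates them, and shows that the second mode disappears exactly once as the mean is lengthened. Section 3 treats the projected Student distribution, for which the bound of two holds precisely when there is at least one degree of freedom. Section 4 gives the criteria for the elliptically symmetric models. All proofs are in the Supplementary Material at the end.

## 2 Modes of the Projected Normal Distribution

### 2.1 Idea behind the approach

After a linear change of coordinates, the log-density is the logarithm of a quadratic form plus a function of one linear form. Multiply a stationary point by a suitable conditional mean of the latent length. The resulting vector solves a linear system with one unknown scalar, as in the trust-region problem.

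From that literature we borrow the reduction to a scalar *secular function* and the division into cases according to the eigenvalues (Moré and Sorensen, 1983; Martínez, 1994). The new difficulty is that the radius of the sphere now depends on the direction. We show that two differential inequalities for the mean length force every double zero of the secular function to be a strict minimum. Shrinking the mean vector then rules out a third mode.

### 2.2 Definition and form of the density

**Definition 1.** Let $d\ge2$ and $X\sim\mathcal N_d(\mu,\Sigma)$, with $\Sigma$ positive definite. The distribution of $X/\|X\|$ is the projected normal distribution $\mathrm{PN}_d(\mu,\Sigma)$.

Let $f$ be its density with respect to surface measure. A *mode* is a point at which $f$ has a local maximum, not necessarily strict. Let $\sigma_1\ge\dots\ge\sigma_d$ be the eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_1,\dots,e_d$, and let $\mathcal V_1$ be the eigenspace of $\sigma_1$. Coordinates refer to this basis.

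For $y\ne0$ put $u(y)=\Sigma^{1/2}y/\|\Sigma^{1/2}y\|$. This map restricts to a diffeomorphism of the unit sphere. Integrating out the length of $X$ gives, for $\|w\|=1$,

$$
f\{u(w)\}\propto (w^\top\Sigma w)^{d/2}\,M(b^\top w), \tag{1}
$$

where

$$
b=\Sigma^{-1/2}\mu,\qquad M(t)=\int_0^\infty r^{d-1}e^{rt-r^2/2}\,dr .
$$

A central role is played by

$$
a(t)=t+d\,\frac{M(t)}{M'(t)}. \tag{2}
$$

Integration by parts shows that $a(t)$ is the mean of the density on $(0,\infty)$ proportional to $r^de^{rt-r^2/2}$. In particular $a(t)>\max(t,0)$.

### 2.3 Number and location of the modes

**Theorem 1.** *The distribution $\mathrm{PN}_d(\mu,\Sigma)$ has at most two modes, except possibly when $\sigma_1=\sigma_2$ and $\mu\perp\mathcal V_1$. In that case the modes form either one point or one connected sphere, on which $f$ attains its global maximum.*

If $\mu=0$, the modes are the unit vectors of $\mathcal V_1$. For $\mu\neq0$ and $z\ge 0$, define

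$$
y(z)=\sum_{i:\,b_i\ne0}\frac{b_i}{1-z\sigma_i}\,e_i,\qquad
E(z)=\|y(z)\|-a\!\left(\frac{b^\top y(z)}{\|y(z)\|}\right). \tag{3}
$$

The points $1/\sigma_i$ with $b_i\ne0$ are called *poles*. We set $E=+\infty$ there, so that $E$ is continuous with values in $(-\infty,\infty]$.

**Theorem 2.** *Let $\mu\ne0$. Then $E$ has exactly one zero $z_0$ between $0$ and its first pole.*

*(i) Suppose that $\mu$ is not orthogonal to $\mathcal V_1$. Then $u\{y(z_0)\}$ is the unique global mode. If $\sigma_1=\sigma_2$, there is no other mode. If $\sigma_1>\sigma_2$, put*

$$
E_*=\min\{E(z):1/\sigma_1\le z\le1/\sigma_2\}.
$$

*There is no other mode if $E_*>0$, and at most one if $E_*=0$. If $E_*<0$ there is exactly one, namely $u\{y(z_1)\}$, where $z_1$ is the smallest zero of $E$ in $(1/\sigma_1,1/\sigma_2)$.*

*(ii) Suppose that $\mu\perp\mathcal V_1$. Then every mode is global. If $E(1/\sigma_1)\ge0$, the only mode is $u\{y(z_0)\}$. If $E(1/\sigma_1)<0$, there is $\eta_0>0$ such that the modes are the points $u\{y(1/\sigma_1)+\eta\}$ with $\eta\in\mathcal V_1$ and $\|\eta\|=\eta_0$.*

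The modes can therefore be found from one eigendecomposition and a search in one variable. Part (i) describes a main mode with a possible lower second mode. Part (ii) describes a single mode splitting symmetrically.

### 2.4 Effect of the length of the mean

**Theorem 3.** *(i) If $\mathrm{PN}_d(\mu,\Sigma)$ has exactly two modes, then so does $\mathrm{PN}_d(\lambda\mu,\Sigma)$ for every $0\le\lambda<1$.*

*(ii) If $\mu\neq0$ and $\sigma_1>\sigma_2$, there is $\lambda_*\in(0,\infty)$ such that $\mathrm{PN}_d(\lambda\mu,\Sigma)$ has two modes for $0\le\lambda<\lambda_*$ and one mode for $\lambda>\lambda_*$.*

Thus a second mode that has disappeared never returns as the signal grows.

## 3 An Extension to the Projected Student Distribution

**Definition 2.** Let $\nu>0$, and let $X$ have density proportional to $\{\nu+(x-\mu)^\top\Sigma^{-1}(x-\mu)\}^{-(\nu+d)/2}$. The distribution of $X/\|X\|$ is the projected Student distribution $\mathrm{PS}_d(\nu,\mu,\Sigma)$. The case $\nu=1$ is the projected Cauchy distribution.

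Its density again has the form (1), now with

$$
b=\frac{\Sigma^{-1/2}\mu}{(\nu+\mu^\top\Sigma^{-1}\mu)^{1/2}},\qquad
M(t)=\int_0^\infty r^{d-1}(1-2rt+r^2)^{-(\nu+d)/2}\,dr\quad(t<1).
$$

Define $a$ and $E$ by (2) and (3). Here $a(t)$ is the mean of the density proportional to $r^d(1-2rt+r^2)^{-(\nu+d+2)/2}$, so again $a(t)>\max(t,0)$.

**Theorem 4.** *Let $d\geq 2$.*

*(i) If $\nu\ge1$, then Theorems 1, 2 and 3(i) hold for $\mathrm{PS}_d(\nu,\mu,\Sigma)$.*

*(ii) If $0<\nu<1$, there are $\mu$ and $\Sigma$ for which $\mathrm{PS}_d(\nu,\mu,\Sigma)$ has at least three isolated modes.*

The Cauchy distribution is therefore the exact boundary in every dimension. We do not determine the largest number of modes for $\nu<1$.

## 4 Examples

The elliptically symmetric models impose $\Sigma\mu=\mu$ and $|\Sigma|=1$.

**Corollary 1.** *Consider a projected normal distribution, or a projected Student distribution with $\nu\ge1$, in which $\mu\ne0$, $\Sigma\mu=\mu$ and $|\Sigma|=1$. Put $R=\|b\|$. Then $f$ has exactly one mode if and only if*

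$$
\sigma_1\le 1+\frac{R\,M'(R)}{d\,M(R)}, \tag{4}
$$

*and the mode is then $\mu/\|\mu\|$.*

Write $\alpha=\|\mu\|$ and $M_j(t)=\int_0^\infty r^{j-1}e^{rt-r^2/2}dr$. For the ESAG distribution, (4) reads

$$
\sigma_1\le1+\frac1d\left\{\alpha^2+(d-1)\,\alpha\,\frac{M_{d-1}(\alpha)}{M_d(\alpha)}\right\}.
$$

This is the criterion conjectured by Paine et al. (2018).

For the spherical Cauchy model of Tsagris and Alzeley (2025), we have $d=3$, $\nu=1$ and $R=\alpha/(1+\alpha^2)^{1/2}$. In this case $M(-\cos\phi)=(\phi-\sin\phi\cos\phi)/(2\sin^3\phi)$ for $0<\phi<\pi$. The distribution is therefore unimodal if and only if

$$
\sigma_1\le1+\alpha^2+\frac{2\alpha}{3\{\alpha+(1+\alpha^2)(\pi/2+\arctan\alpha)\}},
$$

which is the expression that was missing.

## Supplementary Material: Proofs

Put $R_0=\infty$ for the normal model and $R_0=1$ for the Student model, so that $R=\|b\|<R_0$. Throughout, write

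$$
c=a-t>0,\qquad \kappa=a+ta'.
$$

The proofs of Theorems 1, 2 and 3(i) use only the following two properties of $a$ on $(-R_0,R_0)$:

$$
|t\,a'|<a, \tag{C1}
$$

$$
a''\le\frac{2a'(1+a')}{c}+\frac{3\kappa}{R_0^2-t^2}. \tag{C2}
$$

The last term is zero when $R_0=\infty$. Note that (C1) implies $\kappa>0$.

### S1 Preliminary lemmas

**Lemma 1.** *The normal model satisfies (C1) and (C2).*

*Proof.* For $j\ge1$ put $a_j=M_{j+1}/M_j$ and $V_j=a_j'$. Since $V_j$ is a variance, it is positive. Integration by parts gives $a_{j+1}=t+j/a_j$. Hence $a=a_{d+1}$, and

$$
V_j=a_j(a_{j+1}-a_j)=j+ta_j-a_j^2,\qquad V_{j+1}=1-jV_j/a_j^2 .
$$

The second identity gives $V_j<a_j^2/j$, and also $V_j<1$ for $j\ge2$.

For $t\ge0$ we have $ta'\le t<a$. For $t<0$ we have $j/a_j=a_{j+1}+|t|>|t|$, so $|t|V_j<|t|a_j^2/j<a_j$. This proves (C1). It also shows that $V_j<j/t^2\to0$ as $t\to-\infty$.

Differentiating the first identity twice gives

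$$
V_j''=(t-2a_j)V_j'+2V_j(1-V_j).
$$

For $j\ge2$ it follows that $V_j''>0$ at every zero of $V_j'$. If $V_j'(t_0)\le0$, then $V_j'<0$ on $(-\infty,t_0)$, which contradicts $V_j(-\infty)=0$. Thus $a_j$ is convex for $j\ge2$.

In particular $1/a=(a_{d+2}-t)/(d+1)$ is convex, that is, $a''\le2a'^2/a$. By (C1), $a'c=aa'-ta'<a(1+a')$. Since $a'>0$, these two inequalities give (C2). ∎

In the rest of S1 and in S2 we assume (C1), (C2) and $b\ne0$.

We need some derivatives along the curve $y(z)$, for $z>0$ not a pole. Let $D=z\,d/dz$, $\rho=\|y(z)\|$ and $t=b^\top y(z)/\rho$. For the indices with $b_i\ne0$, put

$$
x_i=\frac1{1-z\sigma_i},\qquad \omega_i=\frac{y_i^2}{\rho^2},\qquad m=\sum\omega_ix_i,\qquad s^2=\sum\omega_i(x_i-m)^2 .
$$

Put also $\tau=\rho-tm$. Since $Dy_i=(x_i-1)y_i$ and $Dx_i=x_i(x_i-1)$, we obtain

$$
D\rho=\rho(m-1),\quad Dt=\tau,\quad Dm=3s^2+m(m-1),\quad D\tau=-\tau-3ts^2. \tag{5}
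$$

Under the weights $\omega_i$, the variable $\rho/x_i$ has mean $t$, second moment $R^2$, and covariance $\tau$ with $x_i$. The Cauchy–Schwarz inequality gives

$$
\tau^2\le s^2(R^2-t^2). \tag{6}
$$

At a zero of $E$ we have $\rho=a=a(t)$, and

$$
DE=a(m-1)-a'\tau=\kappa(m-1)-a'c=\kappa m-a(1+a'). \tag{7}
$$

Replacing $b$ by $\lambda b$, where $0<\lambda R<R_0$, replaces $E$ by $E_\lambda(z)=\lambda\rho(z)-a\{\lambda t(z)\}$. By (C1),

$$
\frac{\partial}{\partial\lambda}\frac{E_\lambda(z)}{\lambda}=\frac{a(\lambda t)-\lambda t\,a'(\lambda t)}{\lambda^2}>0. \tag{8}
$$

**Lemma 2.** *(i) Between $0$ and the first pole, $E$ has exactly one zero $z_0$. It is negative before $z_0$ and positive after it.*

*(ii) If $z>0$ and $E(z)=E'(z)=0$, then $E''(z)>0$.*

*(iii) An open interval in $(0,\infty)$ without poles contains at most one point at which $E=0$ and $E'\le0$.*

*Proof.* (i) Below the first pole every $x_i$ exceeds $1$. Hence $m>1$, and $tm=\rho(\sum\omega_i/x_i)(\sum\omega_ix_i)\ge\rho$, so $\tau\le0$. At a zero of $E$, the first expression in (7) is positive if $a'\ge0$, and the second is positive if $a'<0$. Thus $E'>0$ at every such zero. Since $E(0)=R-a(R)<0$ and $E\to\infty$ at the pole, (i) follows.

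(ii) If $E=DE=0$, then (7) gives

$$
m=\frac{a(1+a')}{\kappa},\qquad \tau=\frac{ac}{\kappa}>0,\qquad m=\frac{(1+a')\tau}{c},\qquad a(m-1)=a'\tau .
$$

By (5),

$$
\begin{aligned}
D^2E&=a(m-1)(2m-1)+3as^2-a''\tau^2+a'(\tau+3ts^2)\\
&=3\kappa s^2+\tau^2\left\{\frac{2a'(1+a')}{c}-a''\right\}.
\end{aligned}
$$

Since $\tau>0$, inequality (6) gives $t^2<R^2$ and

$$
s^2\ge\frac{\tau^2}{R^2-t^2}>\frac{\tau^2}{R_0^2-t^2}.
$$

Now (C2) yields $z^2E''=D^2E>0$.

(iii) Suppose that $z'<z''$ are two such points. Then $E>0$ immediately to the left of $z''$. This is clear if $E'(z'')<0$, and follows from (ii) if $E'(z'')=0$.

The maximum of $E_\lambda$ over $[z',z'']$ is therefore positive at $\lambda=1$. It is continuous in $\lambda$ and tends to $-a(0)<0$ as $\lambda\to0$. Hence it vanishes for some $\lambda\in(0,1)$.

By (8), this $E_\lambda$ is negative at $z'$ and $z''$, so its maximum is attained in the interior. There $E_\lambda=E_\lambda'=0$ and $E_\lambda''\le0$, which contradicts (ii) applied to $\lambda b$. ∎

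We next describe the stationary points on the unit sphere of

$$
L(w)=\tfrac d2\log(w^\top\Sigma w)+\log M(b^\top w).
$$

In the next lemma $a$, $c$ and $\kappa$ are evaluated at $t=b^\top w$.

**Lemma 3.** *A unit vector $w$ is stationary if and only if, for some $z>0$, the vector $y=a(b^\top w)\,w$ satisfies $Ty=b$, where $T=I-z\Sigma$. The Hessian of $L$ on $w^\perp$ is then a negative multiple of*

$$
Q(v)=v^\top Tv+k\,(b^\top v)^2,\qquad k=\frac{1+a'}{ac}.
$$

*Moreover, the following hold.*

*(i) If $Q$ is positive semidefinite, then $T$ is positive semidefinite on a hyperplane $H$ that contains no $\eta\in\ker T$ with $\eta^\top y\ne0$. In particular $z\le1/\sigma_2$.*

*(ii) If $T$ is invertible and has one negative eigenvalue, then $Q$ has at most one eigenvalue that is not positive.*

*(iii) If $y=y(z)$ and $\mathcal W=(\ker T)^\perp$, then*

$$
\det\big(Q|_{\mathcal W\cap w^\perp}\big)=\det\big(T|_{\mathcal W}\big)\,\frac{zE'(z)}{c}.
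$$

*Proof.* Put $S=w^\top\Sigma w$. By (2), $(\log M)'=d/c$ and $(\log M)''=d(1-a')/c^2$. The Euclidean gradient is $\nabla L=d\Sigma w/S+db/c$, and $w^\top\nabla L=da/c$. Stationarity therefore means

$$
c\,\Sigma w/S+b=aw,
$$

which is $Ty=b$ with $z=c/(aS)$. Conversely, multiplying $Ty=b$ by $y^\top$ shows that $z$ must have this value.

For $v\perp w$, stationarity gives $v^\top\Sigma w/S=-b^\top v/c$. Thus the Hessian on the sphere is

$$
\frac{d\,v^\top\Sigma v}{S}-\frac{2d(b^\top v)^2}{c^2}+\frac{d(1-a')(b^\top v)^2}{c^2}-\frac{da}{c}\|v\|^2=-\frac{da}{c}\,Q(v).
$$

Define an injective linear map on $w^\perp$ by $\iota v=v+k(b^\top v)y$. Using $Ty=b$, $b^\top y=at$ and $1+kat=\kappa/c$, we find

$$
(\iota v)^\top T(\iota v)=Q(v)+\frac{k\kappa}{c}(b^\top v)^2 .
$$

Since $\kappa>0$, it follows that

$$
v^\top Tv\le Q(v)\le(\iota v)^\top T(\iota v)\qquad\text{if }k\ge0, \tag{9}
$$

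and both inequalities are reversed if $k<0$.

For (i), use the upper bound on $Q$, with $H=\iota(w^\perp)$ if $k\ge0$ and $H=w^\perp$ if $k<0$. The assertion about $\eta$ is clear in the second case. In the first case, if $\eta=\iota v\in\ker T$, then

$$
0=y^\top T\eta=b^\top\eta=(\kappa/c)\,b^\top v,
$$

so $\eta=v\perp y$. A matrix that is positive semidefinite on a hyperplane has at most one negative eigenvalue, so $z\le1/\sigma_2$.

For (ii), use the lower bound on $Q$. If $Q\le0$ on a two-dimensional subspace, then $T\le0$ on a two-dimensional subspace, which is impossible.

For (iii), work in $\mathcal W$, which contains $w$ and $b$. The determinant of a symmetric matrix $A$ restricted to $w^\perp$ is $w^\top\operatorname{adj}(A)w$. For $A=T+kbb^\top$ this equals

$$
\det T\,\big\{(1+k\,b^\top T^{-1}b)\,w^\top T^{-1}w-k\,(w^\top T^{-1}b)^2\big\}.
$$

Here $b^\top T^{-1}b=at$, $w^\top T^{-1}w=m$ and $w^\top T^{-1}b=a$. The expression in braces is $\{\kappa m-a(1+a')\}/c$, and (7) completes the proof. ∎

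### S2 Proofs of Theorems 1 and 2

The first assertion of Theorem 2 is Lemma 2(i). By Lemma 3(i), every mode is a stationary point with $z\le1/\sigma_2$. Call a stationary point *of the first kind* if $z\le1/\sigma_1$, and *of the second kind* if $1/\sigma_1<z\le1/\sigma_2$.

*Points of the first kind.* If $z<1/\sigma_1$, then $y=y(z)$ and $E(z)=0$, so $z=z_0$.

If $z=1/\sigma_1$, then $b\perp\mathcal V_1$ and $y=y(z)+\eta$ with $\eta\in\mathcal V_1$. Stationarity now requires that $\|y\|$ be a zero of

$$
g(r)=r-a\{b^\top y(z)/r\},\qquad r\ge\|y(z)\|.
$$

The function $g$ starts at $E(1/\sigma_1)$, tends to infinity, and has derivative $\kappa/a>0$ at each zero. So it has one zero if $E(1/\sigma_1)\le0$, and none otherwise.

Combining this with Lemma 2(i) gives the following description. If $E(1/\sigma_1)\ge0$, including the value $+\infty$, the only point of the first kind is given by $y(z_0)$. Otherwise these points form the sphere described in Theorem 2(ii). In both cases $L$ is constant on them.

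*Modes of the second kind.* Suppose that one exists, so that $\sigma_1>\sigma_2$. Then $b_1\ne0$, for otherwise $y_1=0$ and $Q(e_1)=1-z\sigma_1<0$.

The coordinate $y_1=b_1/(1-z\sigma_1)$ has the opposite sign to $b_1$. Changing the sign of $w_1$ preserves $w^\top\Sigma w$ and increases $b^\top w$, so this mode is not global. Since a global mode exists, the global modes are exactly the points of the first kind.

For a mode of the second kind, $b=Ty$ is orthogonal to $\ker T$. Thus $z$ is not a pole, and $y=y(z)+\eta$ with $\eta\in\ker T$. If $\eta\ne0$, then $\eta^\top y=\|\eta\|^2\neq 0$, so $\eta\notin H$. Some vector $e_1+\gamma\eta$ then lies in $H$, and the quadratic form of $T$ takes the negative value $1-z\sigma_1$ on it. This contradicts Lemma 3(i).

Hence $y=y(z)$ and $E(z)=0$. As $\det(T|_{\mathcal W})<0$ and $Q$ is positive semidefinite, Lemma 3(iii) gives $E'(z)\le0$. Apply Lemma 2(iii) to the interval from $1/\sigma_1$ to the next pole, or to infinity if there is none. It shows that there is at most one mode of the second kind. Clearly there is none if $E_*>0$.

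Finally, suppose that $\sigma_1>\sigma_2$, $b_1\ne0$ and $E_*<0$. Let

$$
z_1=\inf\{z>1/\sigma_1:E(z)<0\}.
$$

Then $1/\sigma_1<z_1<1/\sigma_2$ and $E(z_1)=0$. By Lemma 2(ii), $E'(z_1)<0$. By Lemma 2(iii), $z_1$ is the smallest zero in this interval.

At the corresponding stationary point, Lemma 3(iii) gives $\det Q>0$, and Lemma 3(ii) then shows that $Q$ is positive definite. This point is a mode, which proves Theorem 2.

Theorem 1 follows for $\mu\neq0$, because the sphere in Theorem 2(ii) consists of two points if $\dim\mathcal V_1=1$ and is connected otherwise. For $\mu=0$, the local maxima of $L$ are those of the Rayleigh quotient, namely the unit vectors of $\mathcal V_1$. ∎

### S3 Proof of Theorem 3

(i) Exactly two modes can occur only if $\sigma_1>\sigma_2$, and then the claim is clear for $\lambda=0$ or $\mu=0$. Otherwise, in both models, shortening $\mu$ multiplies $b$ by a factor in $(0,1)$.

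In case (i) of Theorem 2, two modes imply $E_*\le0$, and (8) makes $E_*$ negative for the shorter vector. In case (ii), (8) preserves the inequality $E(1/\sigma_1)<0$. In both cases there are again two modes.

(ii) Away from the poles, $E_\lambda\to-a(0)<0$ as $\lambda\to0$. So there are two modes for small $\lambda$.

In the normal model $0<a'<1$, and hence $a(t)\le\max(t,0)+a(0)$. Therefore

$$
E_\lambda\ge\lambda\{\rho-\max(t,0)\}-a(0).
$$

We have $\rho(\rho-t)=z\,y^\top\Sigma y>0$, and $\rho\to\infty$ at the poles. The factor in braces is thus bounded away from zero on $[1/\sigma_1,1/\sigma_2]$. So $E_\lambda>0$ on this interval for large $\lambda$, and there is one mode. Together with (i) and Theorem 1, this proves (ii). ∎

### S4 Proof of Theorem 4(i)

It suffices to verify (C1) and (C2) on $(-1,1)$. Put

$$
n=d+1,\qquad \delta=\nu-n,\qquad p=(\nu+d)/2,\qquad B=ta,
$$

so that $B'=\kappa$.

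*Step 1: a differential equation.* Direct differentiation shows that $F=(1-2rt+r^2)^{-p}$ satisfies

$$
(1-t^2)F_{tt}-(2p+1)tF_t+r\partial_r(r\partial_r+2p)F=0.
$$

Multiply by $r^{d-1}$ and integrate by parts. The boundary terms vanish because $\nu>0$, and we obtain

$$
(1-t^2)M''-(\nu+n)tM'-d\nu M=0.
$$

By (2), this gives

$$
(1-t^2)a'=n+\delta ta-\nu a^2, \tag{10}
$$

and differentiating once more,

$$
(1-t^2)a''=\delta a+\{(2+\delta)t-2\nu a\}a'. \tag{11}
$$

The function $a$ is analytic and positive on $(-\infty,1)$. Setting $t=-1$ in (10) and (11) yields

$$
a(-1)=\frac n\nu,\qquad a'(-1)=\frac{\delta\,a(-1)}{\nu+n+2},\qquad \kappa(-1)>0 .
$$

Also, $M$ is log-convex, being an integral of log-convex functions of $t$. Since $(\log M)''=d(1-a')/c^2$, we have $a'\le1$.

*Step 2: $ta'<a$.* For $t\ge0$ this follows from $a'\le1$ and $a>t$.

For $t<0$, substitute $r=|t|\xi$. Then $a/|t|$ is the mean of $\xi$ under the density proportional to

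$$
\xi^d\{1+t^2(2\xi+\xi^2)\}^{-p-1}.
$$

The derivative of the logarithm of this expression with respect to $t^2$ is strictly decreasing in $\xi$. So its covariance with $\xi$ is negative, and $a/|t|$ has a negative derivative with respect to $t^2$. This is equivalent to $ta'<a$.

*Step 3: $B<1$ and $\kappa>0$.* Equation (10) can be written as

$$
t(1-t^2)B'=B(1-\nu B)+t^2\{n(1-B)+(\nu-1)B\}. \tag{12}
$$

Clearly $B\le0$ for $t\le0$. At a first point of $(0,1)$ with $B=1$, we would have $B'\ge0$, whereas (12) gives $tB'=1-\nu$. This is impossible if $\nu>1$. If $\nu=1$, the constant $1$ solves (12), and uniqueness would force $B\equiv1$ on $(0,1)$, contrary to $B(0)=0$. Hence $B<1$.

Suppose that $\kappa$ has a first zero in $(-1,1)$. At that point $\kappa'\le0$, and $t\neq0$ because $\kappa(0)=a(0)>0$. Substituting $a'=-a/t$ in $\kappa'=2a'+ta''$ and using (11), we get

$$
(1-t^2)\kappa'=2a(\nu B-1)/t .
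$$

If $t<0$, the right side is positive, a contradiction. If $t>0$, we get $\nu B\le1$. As $0<B<1$, the right side of (12) is then positive, which contradicts $\kappa=0$. Thus $\kappa>0$, and with Step 2 this proves (C1).

*Step 4: condition (C2).* We show that

$$
J=3\kappa+(1-t^2)\left\{\frac{2a'(1+a')}{c}-a''\right\}
$$

is positive. Put $P=(1-B)/c>0$. Then $1-t^2=c(P+t)$, and (10) becomes $(P+t)a'=nP-\nu a$. With (11), these identities give

$$
J=(3-\delta)\kappa+2(n+1)a'P. \tag{13}
$$

We have $J(-1)=3\kappa(-1)>0$. Suppose that $J$ has a first zero in $(-1,1)$, so that $J'\le0$ there. At this point the two expressions for $J$ give

$$
3-\delta=-\frac{2(n+1)a'P}{\kappa},\qquad
aa''-2a'^2=\frac{\kappa}{c}\left(\frac{3a}{P+t}+2a'\right).
$$

Differentiate (13), using $\kappa'=2a'+ta''$ and $cP'=-\kappa+P(1-a')$. At the zero we obtain

$$
\frac{cJ'}{2(n+1)}=\frac{cP(aa''-2a'^2)}{\kappa}+ca'P'=(\kappa+a'P)\left(\frac{3P}{P+t}-a'\right), \tag{14}
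$$

where the last equality uses $\kappa+a'P=a+a'(P+t)$.

Since $J=0$, equation (13) gives

$$
\kappa+a'P=\frac{(\nu+d)\kappa}{2(n+1)}>0.
$$

The second factor in (14) equals $3(1-ta)/(1-t^2)-a'$. It is positive if $a'\le0$.

If $a'>0$, then (13) and $J=0$ force $\delta>3$. In that case $a<1$ on $[-1,1)$. Indeed $a(-1)=n/\nu<1$, and at any point with $a=1$, equation (10) gives $(1-t^2)a'=\delta(t-1)<0$. It follows that $(1-ta)/(1-t^2)>1/2$. Since $a'\le1$, the second factor is again positive.

Thus $J'>0$ at the first zero, a contradiction. This proves (C2). ∎

### S5 Proof of Theorem 4(ii)

Keep the notation $p$ and $B$, and put $I_p=\int_{\mathbb R}(1+\xi^2)^{-p}d\xi$. Substitute $r=t+(1-t^2)^{1/2}\xi$ in the integrals for $M$ and $M'$. As $t\uparrow1$, dominated convergence gives

$$
M(t)\sim I_p(1-t^2)^{1/2-p},\qquad M'(t)\sim2pI_{p+1}(1-t^2)^{-1/2-p}.
$$

Since $2pI_{p+1}=(2p-1)I_p$, we have $c\sim d(1-t^2)/(\nu+d-1)$. Hence

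$$
1-B=1-t^2-tc=(1-t^2)\left\{\frac{\nu-1}{\nu+d-1}+o(1)\right\}.
$$

For $\nu<1$, therefore, $B$ tends to $1$ from above. Choose $0<t_1<\beta<1$ and $\gamma$ with

$$
B(t_1)>\gamma>B(\beta)>1.
$$

Put $\sigma=\gamma/(\gamma-\beta^2)>1$ and $\Sigma=\operatorname{diag}(\sigma,1,\dots,1)$. Take $\mu=\beta\{\nu/(1-\beta^2)\}^{1/2}e_d$, so that $b=\beta e_d$.

Among unit vectors with $w_d=h$, the function $L$ is largest exactly at $w=\pm(1-h^2)^{1/2}e_1+he_d$, where it equals

$$
\ell(h)=\tfrac d2\log\{\sigma-(\sigma-1)h^2\}+\log M(\beta h).
$$

By (2), $\ell'(h)$ has the sign of $\beta\sigma-(\sigma-1)h\,a(\beta h)$, which is the sign of $\gamma-B(\beta h)$. So $\ell'$ is positive at $0$, negative at $t_1/\beta$, and positive at $1$.

The analytic function $\ell$ thus has a strict local maximum in $(0,t_1/\beta)$, which gives two isolated modes. The endpoint $h=1$ gives a third, at $w=e_d$. ∎

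### S6 Proof of Corollary 1

The constraints imply $\sigma_1\ge1$. If $\sigma_1=1$, then $\Sigma=I$, inequality (4) holds, and Theorem 2(i) gives the single mode $\mu/\|\mu\|$.

If $\sigma_1>1$, then $\mu\perp\mathcal V_1$ and $y(z)=b/(1-z)$. By Theorem 2(ii), there is exactly one mode if and only if

$$
E(1/\sigma_1)=\frac{R\sigma_1}{\sigma_1-1}-a(R)\ge0,
$$

and that mode is $u(b)=\mu/\|\mu\|$. The condition is equivalent to $\sigma_1\le a(R)/\{a(R)-R\}$, which is (4) by (2). ∎

## References

Alzeley, O. and Tsagris, M. (2026). On the generalized circular projected Cauchy distribution. arXiv:2603.04030.

Hernandez-Stumpfhauser, D., Breidt, F. J. and van der Woerd, M. J. (2017). The general projected normal distribution of arbitrary dimension: modeling and Bayesian inference. *Bayesian Analysis*, 12, 113–133.

Hsia, Y., Sheu, R.-L. and Yuan, Y. (2014). On the $p$-regularized trust region subproblem. arXiv:1409.4665.

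Mardia, K. V. and Jupp, P. E. (2000). *Directional Statistics*. Wiley.

Martínez, J. M. (1994). Local minimizers of quadratic functions on Euclidean balls and spheres. *SIAM Journal on Optimization*, 4, 159–176.

Moré, J. J. and Sorensen, D. C. (1983). Computing a trust region step. *SIAM Journal on Scientific and Statistical Computing*, 4, 553–572.

Paine, P. J., Preston, S. P., Tsagris, M. and Wood, A. T. A. (2018). An elliptically symmetric angular Gaussian distribution. *Statistics and Computing*, 28, 689–697.

Presnell, B., Morrison, S. P. and Littell, R. C. (1998). Projected multivariate linear models for directional data. *Journal of the American Statistical Association*, 93, 1068–1077.

Song, M., Xia, Y. and Liu, H. (2021). Local optimality conditions for a class of hidden convex optimization. arXiv:2109.03110.

Tsagris, M. and Alzeley, O. (2025). Circular and spherical projected Cauchy distributions: a novel framework for circular and directional data modeling. arXiv:2302.02468.

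Wang, F. and Gelfand, A. E. (2013). Directional data analysis under the general projected normal distribution. *Statistical Methodology*, 10, 113–127.
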